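# A finite type cohomology class that vanishes on classical knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Configuration spaces produce rational cohomology classes of all degrees on the space of long knots in $\mathbb R^3$. In degree $0$ these finite type classes are the Vassiliev invariants, and no non-zero class vanishes on knots. It has been an open problem whether this remains true in higher degrees. We show that it does not. Every class of degree $k\ge2$ and order at most $k+2$ vanishes on the space of knots, and there is a non-zero class of degree $4$ and order $6$. The proof uses a passage from the line to the circle, resembling the one by which Shoikhet [Sh] extended formality from Hochschild cochains to chains. We show that integration over the rotations of the circle respects the order, and combine this with the description of knot spaces due to Hatcher and Budney.

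## 1. Finite type classes and punctured knots

In this section we define the finite type cohomology of the space of knots, find its associated graded algebra, and state the problem. Homology and cohomology have rational coefficients.

**1.1.** Let $S^1=\mathbb R/2\pi\mathbb Z$, with the marked point $*=0$. For a closed subset $A\ne S^1$, consider the smooth embeddings $S^1\setminus A\to S^3$ equipped with a unit normal vector field. The group $SO(4)$ acts freely on them. Denote the quotient by $\mathcal K(A)$. For $A\subset A'$ there is a restriction map $\mathcal K(A)\to\mathcal K(A')$. We put $\mathcal K=\mathcal K(\emptyset)$ and write $\mathcal K_f$ for the component of a framed knot $f$.

If $*\notin A$, each orbit contains exactly one embedding whose value and frame at $*$ are standard. Place this value at infinity. Then $\mathcal K(A)$ is weakly equivalent, naturally in $A$, to the space of framed long knots in $\mathbb R^3$ punctured along $A$. In particular $\mathcal K\simeq\mathbb Z\times\mathcal K_0$, where $\mathcal K_0$ is the space of unframed long knots and the integer is the framing number [B1].

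**1.2.** Record the pairwise directions of $p$ distinct points of $\mathbb R^3$, and let $K_p\subset(S^2)^{\binom p2}$ be the closure of the resulting set. The spaces
$$X^p=K_p\times SO(3)^p$$
form a cosimplicial space [Si], [Sal]. An inner coface doubles a point in the direction of the first vector of its frame. The two outer cofaces add a point at infinity with the standard frame. The configurations in which all frames are standard form a cosimplicial subspace $K_\bullet$.

**Definition.** The algebra $\mathcal V$ of *finite type classes* is the cohomology of the normalized total complex $\bigoplus_pC^*(X^p)[p]$, with the shuffle product. The subspace $F_j\mathcal V$ consists of the classes represented in the columns $p\le j$.

Evaluating a long knot at $p$ points and integrating over their positions gives a map of algebras
$$I\colon\mathcal V\to H^*(\mathcal K),\qquad I(\alpha)=\sum_p\int_{t_1\le\dots\le t_p}\mathrm{ev}_p^*\,\alpha_p. \tag{1}$$

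**1.2.1.** The column filtration gives a multiplicative spectral sequence for $X^\bullet$, and another one for $K_\bullet$. The first term in bidegree $(p,q)$ is the normalized $H^q$ of the $p$-th space. The differential $d_r$ goes from $(p,q)$ to $(p-r,q-r+1)$.

Let $H$ be the second term for $K_\bullet$. It is concentrated in even $q$. An element of bidegree $(p,2n)$ is said to have *order* $n$ and *degree* $k=2n-p$. We use the following known results.

**Theorem.**

(i) ([LT], [T1], [AT]) *The algebra $H$ is free graded commutative. Its space of generators is the cohomology of the complex of connected hairy graphs. Such a graph has $e$ edges, $h\ge1$ univalent vertices and $w$ internal vertices of valence at least $3$. It is oriented by ordering the vertices and directing the edges. Its order is $e-w$ and its degree is $2e-3w-h$. The differential contracts edges between internal vertices.*

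(ii) (Tables in [T1], [KWZ2].) *In orders $1,2,3,4$ there are $1,1,1,2$ generators of degree $0$, there are $0,1,1,2$ generators of degree $1$, and there are no others.*

(iii) ([M1], [ST]) *The spectral sequence of $K_\bullet$ degenerates at the second term.*

**1.2.2. Lemma.** *The algebra $H$ has a generator of order $6$ and degree $4$.*

*Proof.* Consider the complex defined in the same way with $h=0$. This is Kontsevich's odd graph complex. It has a non-zero cohomology class carried by graphs with $7$ vertices and $12$ edges ([BM], [KWZ1]; see also [BHP]).

This complex is a direct summand of the part $h=1$ of the hairy complex, as in [TW]. Indeed, let $s(\Gamma)$ be the sum of the graphs obtained by attaching a hair to a vertex $x$ of $\Gamma$, with coefficient $\mathrm{val}(x)-2$. These coefficients add when an edge is contracted, so $s$ is a chain map. Let $\pi$ remove the hair if the remaining graph is at least trivalent, and give zero otherwise. A hair in the middle of an edge can be pushed to either end, with opposite signs, so $\pi$ is a chain map too. Finally $\pi s(\Gamma)=2(e-w)\Gamma$.

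The image of our class under $s$ has $e=13$, $w=7$, $h=1$. Its order is $6$ and its degree is $4$. ∎

**1.3.** Let $\xi\in H$ be the generator of order $2$ and degree $1$.

**Lemma.** $\mathrm{gr}^F\,\mathcal V\cong H/(\xi)$ *as bigraded algebras.*

*Proof.* Let $\omega$ be an area form on $S^2$. The algebra $H^*(K_p)$ is generated by its pull-backs $\omega_{ab}$. The pull-back of $\omega$ under the first-vector map $SO(3)\to S^2$ is $d\varphi$, where $\varphi$ is a multiple of the connection form. Hence the simplicial algebra $H^*(X^\bullet)$ is the tensor product of $H^*(K_\bullet)$ and the bar construction of $H^*(SO(3))$. Therefore
$$E_2=H\otimes\mathbb Q[u],$$
where $u$ has bidegree $(1,3)$.

We compute $d_2\xi$ with forms on the cosimplicial manifold $(S^2)^{\binom p2}\times SO(3)^p$, which contains $X^p$. Let $b$ be the alternating sum of the faces, and let $\varphi_1$ be the form $\varphi$ at the first point. The outer faces vanish on the two forms below, and $\omega\wedge\omega=0$. So
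$$b(\omega_{12}\wedge\omega_{13})=-d(\varphi_1\wedge\omega_{12}),\qquad b(\varphi_1\wedge\omega_{12})=-\varphi\wedge d\varphi. \tag{2}$$
The last form is a volume form on $SO(3)$. Thus $\omega_{12}\wedge\omega_{13}$ represents a non-zero multiple of $\xi$, and after rescaling $u$ we have $d_2\xi=u$. This differential reflects the non-formality of odd framed little disks, cf. [M2], [KW].

The ideal $(\xi,u)$ is acyclic for $d_2$. Indeed, its elements have the form $\xi\beta+d_2(\xi\gamma)$. If $d_2(\xi\beta)=0$, then $u\beta=\xi\,d_2\beta$. It follows that $u\xi\beta=0$, and so $\xi\beta=0$. On the quotient $H/(\xi)$ the differential vanishes by the parity of $q$. Hence $E_3\cong H/(\xi)$.

This isomorphism factors through the restriction $E_3\to H$ to the spectral sequence of $K_\bullet$, so the restriction is injective. By Theorem 1.2.1(iii), all later differentials vanish. The filtration is exhaustive and bounded below, so $E_\infty=\mathrm{gr}^F\mathcal V$. ∎

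**1.3.1. Definition.** A class in $\mathcal V^k$ has *order at most $n$* if it lies in $F_{2n-k}\mathcal V$. For $z\in H_k(\mathcal K)$ we write $\operatorname{ord}z\ge n$ if $\langle I(c),z\rangle=0$ for all $c\in\mathcal V^k$ of order at most $n-1$.

By Lemma 1.3 and Theorem 1.2.1(ii), the generators of degree $1$ in $\mathrm{gr}\,\mathcal V$ have order at least $3$. A product of two of them has order at least $6$. There are no generators of degree $2$ in orders up to $4$. Therefore
$$\operatorname{ord}z\ge3\ \text{ for all } z\in H_1(\mathcal K),\qquad \operatorname{ord}z\ge5\ \text{ for all } z\in H_2(\mathcal K). \tag{3}$$

**1.4.** We need a geometric description of $\operatorname{ord}$. Let $\mathbf A=(A_1,\dots,A_m)$ be pairwise disjoint closed subsets of $S^1$ which miss $*$. Put $A_S=\bigcup_{i\in S}A_i$. Take anticommuting variables $\varepsilon_i$ of degree $-1$, let $\varepsilon_S$ be their monomials, and set
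$$\operatorname{Fib}(\mathbf A)=\bigoplus_{S\subset\{1,\dots,m\}}\varepsilon_S\,C_*(\mathcal K(A_S)),\qquad D=\partial+\sum_i\varepsilon_i\rho_i. \tag{4}$$
Here $\rho_i$ restricts an embedding to the complement of $A_i$, and $\partial$ anticommutes with the $\varepsilon_i$. This is the total fibre of the cube of restriction maps. Putting all $\varepsilon_i=0$ gives a chain map to $C_*(\mathcal K)$.

**Definition.** A class $z\in H_*(\mathcal K)$ has *depth at least $m$* if it lifts to a cycle of $\operatorname{Fib}(\mathbf A)$ for some family $\mathbf A$ of $m$ sets. For $m\le0$ the condition is empty.

**1.4.1.** The following is the homological embedding tower. Parts (i) and (ii) are due to Weiss [W]. Part (iii) is Sinha's model [Si]; see [Sal], [BCKS] for framings and [Vo] for the version with chains.

**Theorem.** *For each $j\ge0$ there are complexes $T_j(A)$ and maps $C_*(\mathcal K(A))\to T_j(A)$, natural in the closed set $A\not\ni *$, with the following properties.*

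(i) *The map is a quasi-isomorphism if $A$ is a non-empty union of at most $j+1$ disjoint arcs.*

(ii) *For any $j+1$ pairwise disjoint closed sets, the cube $S\mapsto T_j(A_S)$ has acyclic total fibre.*

(iii) *$T_j(\emptyset)$ is quasi-isomorphic to the $j$-th partial totalization of $C_*(X^\bullet)$. The dual of $H_*(\mathcal K)\to H_*(T_j(\emptyset))$ is the map* (1) *on the columns $p\le j$.*

**1.4.2. Lemma.**

(i) *A class of depth at least $m\ge1$ lifts to $\operatorname{Fib}(\mathbf A)$ for every family $\mathbf A$ of $m$ disjoint closed arcs missing $*$.*

(ii) *For $z\in H_k(\mathcal K)$ the following are equivalent: $\operatorname{ord}z\ge n$; the depth of $z$ is at least $2n-k$; the depth of $z$ is at least $2n-k-1$.*

*Proof.* By Theorem 1.4.1(ii), a class of depth at least $m$ maps to zero in $H_*(T_{m-1}(\emptyset))$. For a family of $m$ arcs, parts (i) and (ii) of that theorem identify $\operatorname{Fib}(\mathbf A)$ with the homotopy fibre of $C_*(\mathcal K)\to T_{m-1}(\emptyset)$. This proves (i).

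By Theorem 1.4.1(iii), it also shows that $z$ has depth at least $m$ exactly when it annihilates $I(F_{m-1}\mathcal V)$. Since $\mathrm{gr}\,\mathcal V$ is concentrated in even $q$, we have $F_{2n-k-1}\mathcal V^k=F_{2n-k-2}\mathcal V^k$. This gives (ii). ∎

**1.5.** For knots in $\mathbb R^d$ with $d\ge4$, the configuration space spectral sequence computes the cohomology of the knot space [Si], [LTV]. For $d=3$ it is not clear that its classes are non-zero on knots at all. This difficulty has been present since Vassiliev introduced finite type classes [Va].

**Problem.** *Is the map $I\colon\mathcal V\to H^*(\mathcal K)$ injective?*

In degree $0$ it is, and its image consists of the Vassiliev invariants [K], [Vo]. The class of degree $1$ and order $3$, found by Teiblum and Turchin, is non-zero on knots [T2], [Sa1]. Mortier [Mo] constructed $1$-cocycles of higher orders and evaluated them on rotation loops. The degeneration theorems quoted above determine $\mathcal V$, but they say nothing about the kernel of $I$. To my knowledge, no element of this kernel has been found before.

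We shall see that the generator of Lemma 1.2.2 gives such an element.

## 2. Construction of the operations

To pass from Hochschild cochains to chains, Shoikhet [Sh] changes the space over which one integrates. Points on a line become points on a circle, rotations become a symmetry, and a marked point takes over the role of infinity. The required identities then come from the cancellation of boundary terms.

The complex of Section 1.2 is dual to the Hochschild cochain complex of an operad [Si], and we make a similar change in it. This is why $\mathcal K(A)$ was defined on the circle. We do not need the angle forms and weights of [Sh].

### 2.1. Rotations

**2.1.1.** The torus $S^1\times S^1$ acts on $\mathcal K$. The first circle rotates the parameter, $f(s)\mapsto f(s-\theta)$. The second rotates the normal vector field. On long knots their orbits are the Fox–Hatcher loop and the Gramain loop. Sweeping a cycle along the two circles gives operators
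$$B,\ G\colon H_k(\mathcal K)\to H_{k+1}(\mathcal K),\qquad B^2=G^2=BG+GB=0. \tag{5}$$

**2.1.2. Lemma.** *If $\operatorname{ord}z\ge n$, then $\operatorname{ord}Gz\ge n+1$.*

*Proof.* The second circle acts on every $\mathcal K(A)$, compatibly with restrictions. So $G$ lifts to $\operatorname{Fib}(\mathbf A)$ and preserves depth. If $z$ has degree $k$, then $Gz$ has depth at least $2n-k=2(n+1)-(k+1)-1$. Apply Lemma 1.4.2(ii). ∎

**2.1.3.** The first circle moves the punctures and carries them across the marked point, so it does not act on $\operatorname{Fib}(\mathbf A)$. We compare $m$ moving punctures with $m-1$ fixed ones.

Let $m\ge2$, and choose numbers $\ell,\delta$ with
$$\frac{2\pi}m<\ell<\frac{2\pi}{m-1},\qquad 0<\delta<\ell-\frac{2\pi}m.$$
Let $\mathbf A=(A_1,\dots,A_m)$ be equally spaced closed arcs of length $\delta$. Let $\mathbf U=(U_1,\dots,U_{m-1})$ be disjoint closed arcs of length $\ell$. Both families can be chosen to miss $*$. For every angle $\theta$, the interior of each $U_l$ contains at least one of the arcs $A_i+\theta$.

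Call a map $\iota\colon\{1,\dots,m-1\}\to\{1,\dots,m\}$ *admissible at $\theta$* if $A_{\iota(l)}+\theta\subset U_l$ for all $l$. Such a map is injective. If $\iota$ is admissible at all points of an interval $\Theta$, then rotation followed by restriction gives compatible maps
$$\Theta\times\mathcal K(A_{\iota(S)})\to\mathcal K(U_S),\qquad S\subset\{1,\dots,m-1\}.$$
Denote the variables of $\operatorname{Fib}(\mathbf U)$ by $\eta_l$. Put $\varepsilon_i=0$ for $i$ outside the image of $\iota$, rename $\varepsilon_{\iota(l)}$ as $\eta_l$, and apply the maps above. We obtain a chain map
$$\Phi_\iota\colon C_*(\Theta)\otimes\operatorname{Fib}(\mathbf A)\to\operatorname{Fib}(\mathbf U). \tag{6}$$

**2.1.4. Theorem.** *If $z$ has depth at least $m$, then $Bz$ has depth at least $m-1$. Consequently, $\operatorname{ord}z\ge n$ implies $\operatorname{ord}Bz\ge n$.*

*Proof.* We may assume $m\ge2$. By Lemma 1.4.2(i), $z$ lifts to a cycle $x\in\operatorname{Fib}(\mathbf A)$ for the arcs of Section 2.1.3.

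By compactness, there is a subdivision $0=\theta_0<\dots<\theta_N=2\pi$ with a map $\iota_a$ admissible on each $[\theta_{a-1},\theta_a]$. Put $\iota_{N+1}=\iota_1$, and integrate over the circle:
$$y=\sum_{a=1}^N\Phi_{\iota_a}\bigl([\theta_{a-1},\theta_a]\otimes x\bigr).$$
The part of $y$ free of the variables $\eta_l$ represents $Bz$. Since $Dx=0$, only the ends of the intervals contribute to the boundary:
$$Dy=\sum_{a=1}^N\bigl(\Phi_{\iota_a}-\Phi_{\iota_{a+1}}\bigr)(\theta_a\otimes x). \tag{7}$$

We cancel these terms one at a time. Admissibility is a separate condition for each $l$. So two maps admissible at $\theta$ are joined by a sequence of admissible maps in which one value changes at each step.

Suppose that $\iota$ and $\iota'$ differ only at $l$, with $\iota(l)=i$ and $\iota'(l)=i'$. Set to zero the variables used by neither map, and write what remains of $x$ as
$$x_0+\varepsilon_ix_1+\varepsilon_{i'}x_2+\varepsilon_i\varepsilon_{i'}x_3,$$
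where the $x_j$ contain neither $\varepsilon_i$ nor $\varepsilon_{i'}$. Let $D'$ be the part of the differential which does not involve these two variables. The coefficient of $\varepsilon_i\varepsilon_{i'}$ in $Dx=0$ is
$$D'x_3+\rho_ix_2-\rho_{i'}x_1=0.$$

Both $A_i+\theta$ and $A_{i'}+\theta$ lie in $U_l$. So we can rotate $x_1,x_2,x_3$ by $\theta$, restrict them to the complement of $U_l$, and treat the other variables as in (6). Denote the results by $\bar x_1,\bar x_2,\bar x_3$. Since $\eta_l^2=0$,
$$(\Phi_{\iota'}-\Phi_\iota)(\theta\otimes x)=\eta_l(\bar x_2-\bar x_1)=D(\eta_l\bar x_3). \tag{8}$$

Add all the terms $\eta_l\bar x_3$ to $y$. By (7) and (8), the sum is a cycle of $\operatorname{Fib}(\mathbf U)$. Its part free of the $\eta_l$ has not changed, so $Bz$ has depth at least $m-1$. The second statement follows from Lemma 1.4.2(ii). ∎

### 2.2. Satellites

**2.2.1.** Following [B1], a *fat knot* is an embedding $J\colon\mathbb R\times D^2\to\mathbb R\times D^2$ equal to the identity outside $[-1,1]\times D^2$. Passing to the framed core is a weak equivalence from the space of fat knots to $\mathcal K$. The same holds, compatibly with restrictions, after deleting $A\times D^2$ for a finite union $A$ of closed intervals in $(-1,1)$.

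A *cylinder* is an orientation-preserving embedding $L\colon[-1,1]\times D^2\to S^3$. Its *rim* is the annulus $Z=L([-1,1]\times\partial D^2)$. A fat knot defines an embedding $\hat J\colon S^3\setminus Z\to S^3$, equal to $LJL^{-1}$ in the cylinder and to the identity outside it.

Fix $r$ disjoint cylinders $L_1,\dots,L_r$. A *pattern* is a framed knot $P\colon S^1\to S^3$ which misses their rims. It defines the satellite map
$$\sigma_P(J_1,\dots,J_r)=\hat J_1\circ\dots\circ\hat J_r\circ P. \tag{9}$$
We use the same symbol for the induced map $H_*(\mathcal K)^{\otimes r}\to H_*(\mathcal K)$. This map depends only on the isotopy class of $P$ in the complement of the rims. In particular, we may assume that $P(*)$ lies outside the cylinders.

If all arguments but one are fixed knots, they can be absorbed into the pattern. We then obtain a satellite map with $r=1$.

**2.2.2. Lemma.** *If $\operatorname{ord}z_i\ge n_i$ for all $i$, then $\operatorname{ord}\sigma_P(z_1,\dots,z_r)\ge n_1+\dots+n_r$.*

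*Proof.* By Lemma 1.4.2, it is enough to show that depths add. Lift $z_i$ to a cycle $x_i\in\operatorname{Fib}(A_{i1},\dots,A_{im_i})$, where the $A_{ia}$ are intervals and the chains consist of punctured fat knots. The closed sets
$$A'_{ia}=P^{-1}\bigl(L_i(A_{ia}\times D^2)\bigr)$$
are pairwise disjoint and miss $*$.

If the $J_i$ are punctured along some of the $A_{ia}$, then (9) is still a framed embedding of the complement of the corresponding $A'_{ia}$. Together with the Eilenberg–Zilber map, this gives a chain map
$$\bigotimes_i\operatorname{Fib}(A_{i1},\dots,A_{im_i})\to\operatorname{Fib}\bigl((A'_{ia})_{i,a}\bigr).$$
The image of $x_1\otimes\dots\otimes x_r$ lifts $\sigma_P(z_1,\dots,z_r)$. ∎

**2.2.3.** Now let $r=1$. The complement of the rim is an open solid torus, so a pattern has a winding number in $\mathbb Z$.

**Lemma.** *If $P$ and $P'$ have the same winding number and $\operatorname{ord}z\ge n$, then $\operatorname{ord}(\sigma_Pz-\sigma_{P'}z)\ge n+1$.*

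*Proof.* The two patterns are homotopic in $S^3\setminus Z$. So they are related there by isotopies, crossing changes and twists of the framing. Each change takes place in a small ball, which an isotopy of $S^3\setminus Z$ moves off the cylinder. We may therefore assume that $P$ and $P'$ agree outside an arc $A'_0$ which misses $*$, and that both send $A'_0$ outside the cylinder.

Let $z$ have degree $k$, and lift it to a cycle $x$ for a family of $m=\max(2n-k,0)$ intervals. The sets $A'_1,\dots,A'_m$ of the preceding proof are the same for $P$ and $P'$, and they are disjoint from $A'_0$.

The difference of the two images of $x$ becomes zero, as a chain, when $A'_0$ is deleted. It is therefore a cycle of $\operatorname{Fib}(A'_0,A'_1,\dots,A'_m)$. So the difference has depth at least $2n-k+1$, and Lemma 1.4.2(ii) applies. ∎

**2.2.4. Lemma.** *For every $p\in\mathbb Z$ there is a pattern $P_p$ of winding number $p$ such that*
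$$B\,\sigma_{P_p}=\sigma_{P_p}(pB+G). \tag{10}$$

*Proof.* Close the axis of the cylinder by an unknotted arc outside it. Let $V=S^1\times D^2\subset S^3\setminus Z$ be an untwisted tubular neighbourhood of the resulting curve. The map $J\mapsto\hat J|_V$ is a weak equivalence from the space of fat knots to $\operatorname{Emb}^+(V,S^3)/SO(4)$. Under it, the action of Section 2.1.1 corresponds, up to homotopy, to the rotations of the two factors of $V$.

Take $P_p(s)=(ps,\frac12e^{is})\in V$, with the radial framing. In this model $\sigma_{P_p}$ sends an embedding $g$ of $V$ to $g\circ P_p$. Rotating the parameter of $P_p$ by $\theta$ is the same as rotating $V$ by $(p\theta,\theta)$. So $\sigma_{P_p}$ is equivariant with respect to the homomorphism $\theta\mapsto(p\theta,\theta)$. This gives (10). ∎

## 3. Application to the vanishing of finite type classes

**3.1.** We first recall the structure of the components of $\mathcal K$. For a knot exterior $M$, put $\Gamma(M)=\pi_0\operatorname{Diff}(M\ \mathrm{rel}\ \partial M)$.

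**Theorem** (Hatcher [H], Budney [B1], [B2], [B3]). *Let $f$ be a framed knot with exterior $M$.*

(i) *The space $\mathcal K_f$ is a $K(\Gamma(M),1)$, and it is contractible if $f$ is unknotted. Let $\psi_t$ be an isotopy of $S^3$ from the identity to a diffeomorphism supported in $M$. Then the loop $\psi_t\circ f$ corresponds to the class of $\psi_1$.*

(ii) *Let $f$ be knotted. Write $M=Y\cup M_1\cup\dots\cup M_r$, where $Y$ is the JSJ piece containing $\partial M$ and the $M_i$ are exteriors of non-trivial knots. Then $\Gamma(M)$ has a subgroup of finite index*
$$R\times\Gamma(M_1)\times\dots\times\Gamma(M_r),$$
*in which diffeomorphisms of the $M_i$ are extended by the identity. There are three cases for $R$.*

- *$Y$ is hyperbolic, and $R=\mathbb Z^2$ consists of the Dehn twists along $\partial M$.*
- *$Y$ is a torus knot exterior or a cable space, and $R=\mathbb Z$ consists of the meridional twists along $\partial M$.*
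- *$Y=\Sigma\times S^1$, where $\Sigma$ is a disk with $r\ge2$ holes. Then $R$ is the pure braid group, a direct factor of the mapping class group $\operatorname{Mod}(\Sigma)=R\times\mathbb Z^r$, acting on the first factor of $Y$.*

(iii) *Let $N_1,\dots,N_s\subset S^3$ be disjoint exteriors of non-trivial knots. Then there are disjoint balls, the $i$-th of which is the union of $N_i$ and a $2$-handle attached along a meridian.*

By (i), the loops of the torus action of Section 2.1.1 are exactly the Dehn twists along $\partial M$.

**3.2.** Define the *complexity* of $f$ to be the largest number of disjoint, pairwise non-parallel, incompressible tori in $M$ which are not parallel to $\partial M$. It is finite by the Kneser–Haken theorem.

**Lemma.** *For $k\ge1$, the space $H_k(\mathcal K_f)$ is spanned by classes of two kinds:*

(a) *$Bz$ and $Gz$, with $z\in H_{k-1}(\mathcal K_f)$;*

(b) *$\sigma_P(z_1,\dots,z_s)$, with $z_i\in H_*(\mathcal K_{J_i})$ and every $J_i$ of smaller complexity than $f$.*

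*Proof.* We may assume that $f$ is knotted. Let $N_1,\dots,N_s\subset M$ be disjoint knot exteriors whose boundaries are incompressible and not parallel to $\partial M$. We claim that the image of $H_*(\prod\Gamma(N_i))$ is spanned by classes of kind (b).

Regard the balls of Theorem 3.1(iii) as cylinders, the rim of the $i$-th one being the part of its boundary which lies in $N_i$. Its $2$-handle is then the tube of a fat knot $J_i$ with exterior $N_i$. This knot has smaller complexity than $f$. The knot $f$ meets the balls only inside these tubes, so $f=\sigma_P(J_1,\dots,J_s)$ for a pattern $P$.

By Cerf's theorem, a diffeomorphism supported in the interior of $N_i$ is the end of an isotopy $\psi_t$ supported in the $i$-th ball. The map $\sigma_P$ sends the loop $\psi_t\circ J_i$ to the loop $\psi_t\circ f$. So $\sigma_P$ induces extension by the identity on fundamental groups. The spaces are aspherical, and the claim follows from the Künneth formula.

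A subgroup of finite index surjects on rational homology. In the first two cases of Theorem 3.1(ii), the group $R$ consists of twists along $\partial M$. A product class with positive degree in the factor $R$ is then a combination of classes (a). The remaining classes come from $\prod\Gamma(M_i)$, and the claim applies to them.

In the third case, $H_*(\mathcal K_f)$ is spanned by the images of products $\tau\times z_1\times\dots\times z_r$, with $\tau\in H_*(\operatorname{Mod}(\Sigma))$ and $z_i\in H_*(\Gamma(M_i))$. The homology of $\operatorname{Mod}(\Sigma)$ is spanned by the tori of commuting Dehn twists along systems of disjoint simple closed curves, boundary-parallel curves included. This is Getzler's theorem that the homology of the framed little disks operad is generated by the product and the rotation [Ge]. Take $\tau$ of this form.

If the system contains a curve parallel to the outer boundary of $\Sigma$, the corresponding diffeomorphism of $M$ is a twist along $\partial M$. The class is then a combination of classes (a).

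Otherwise, take the outermost curves of the system together with the inner boundary circles which they do not enclose. Their products with $S^1$ bound disjoint knot exteriors $N_1,\dots,N_s$ with $s\ge2$. The class comes from $\prod\Gamma(N_i)$, so the claim applies again. ∎

**3.3. Theorem.** *Let $k\ge2$. Every $z\in H_k(\mathcal K)$ satisfies $\operatorname{ord}z\ge k+3$. Equivalently, every finite type class of degree $k$ and order at most $k+2$ vanishes on the space of classical knots.*

*Proof.* For $k=2$ this is (3). Assume the statement in degrees $2,\dots,k$. We prove it in degree $k+1$.

By (3) and the assumption, a class of degree $l$ with $1\le l\le k$ has $\operatorname{ord}\ge l+2$. A class of degree $0$ has $\operatorname{ord}\ge0$. Suppose that $y=\sigma_P(z_1,\dots,z_s)$ has degree $k$ or $k+1$, and that at least two of the $z_i$ have positive degree. Then Lemma 2.2.2 gives
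$$\operatorname{ord}y\ge k+4. \tag{11}$$
If only one $z_i$ has positive degree, we absorb the others into the pattern and take $s=1$.

*Step 1: $\operatorname{ord}By\ge k+4$ for every $y\in H_k(\mathcal K_f)$.* We use induction on the complexity of $f$, and take $y$ among the classes of Lemma 3.2.

- If $y=Bz$, then $By=0$.
- If $y=Gz$, then $By=-G(Bz)$. The class $Bz$ has degree $k$, so $\operatorname{ord}Bz\ge k+3$. Apply Lemma 2.1.2.
- If $y$ is as in (11), apply Theorem 2.1.4.
- The remaining case is $y=\sigma_Pz$, with $z\in H_k(\mathcal K_J)$ and $J$ of smaller complexity.

In the last case let $p$ be the winding number of $P$. By (10),
$$By=B(\sigma_Pz-\sigma_{P_p}z)+p\,\sigma_{P_p}(Bz)+\sigma_{P_p}(Gz). \tag{12}$$
We have $\operatorname{ord}z\ge k+3$. The first term has $\operatorname{ord}\ge k+4$ by Lemma 2.2.3 and Theorem 2.1.4. Next, $\operatorname{ord}Bz\ge k+4$ by induction on the complexity, and $\operatorname{ord}Gz\ge k+4$ by Lemma 2.1.2. Lemma 2.2.2 gives the same bound for the second and third terms.

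*Step 2: $\operatorname{ord}y\ge k+4$ for every $y\in H_{k+1}(\mathcal K_f)$.* We again use Lemma 3.2 and induction on the complexity.

- The case $y=Bz$ is Step 1.
- The case $y=Gz$ follows from Lemma 2.1.2.
- A satellite with at least two arguments of positive degree is covered by (11).
- For $y=\sigma_Pz$, induction gives $\operatorname{ord}z\ge k+4$, and Lemma 2.2.2 applies. ∎

**3.3.1. Corollary.** *The map $I\colon\mathcal V\to H^*(\mathcal K;\mathbb Q)$ is not injective. Its kernel contains a class of degree $4$ and order $6$ whose leading term is a free generator of $\mathrm{gr}\,\mathcal V$. The kernel is infinite-dimensional in degree $4$.*

*Proof.* By Lemmas 1.2.2 and 1.3, there is a class $c\in\mathcal V^4$ of order $6$ whose leading term is a free generator. Since $6=4+2$, Theorem 3.3 gives $I(c)=0$. The kernel is an ideal, so it contains $c\cdot\mathcal V^0$. This space is infinite-dimensional, because $\mathrm{gr}\,\mathcal V$ is free and has generators of degree $0$. ∎

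**3.3.2.** The framing plays no part in this answer. The generator $v$ of order $1$ is the framing number, and restriction to framing zero gives a map $\mathcal V/(v)\to H^*(\mathcal K_0)$. The leading term of $c$ is not divisible by $v$. So $c$ is a non-zero element of the kernel for unframed knots as well.

For odd $d\ge5$, the same graph class gives a non-zero element of degree $6d-14$ in the cohomology of long knots in $\mathbb R^d$ [LTV]. Thus its vanishing is special to dimension three. It is also invisible in the spectral sequence, where $c$ survives every differential.

**3.4.** Theorem 3.3 does not determine the whole kernel of $I$. It says nothing about classes of degree $1$, or about classes of degree $k$ and order greater than $k+2$. I do not know whether $I$ is injective in degree $1$, or whether its kernel contains infinitely many independent generators.

## Acknowledgments

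The passage from the line to a rotating circle with a marked point has an analogue in [Sh]. The Fox–Hatcher circle action on the homology of framed long knots was studied by Sakai [Sa2]. Budney and Cohen [BC] computed the homology of knot spaces from the satellite decomposition, and Lemma 3.2 is close to their description. The notion of depth is a chain-level form of Goodwillie's punctured knots, in the spirit of Goussarov's $n$-triviality. The graph cohomology computations in Theorem 1.2.1(ii) and Lemma 1.2.2 are quoted from the sources named there.
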